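# Test finitely many to test all: optimal coherent-state benchmarks without entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 50% benchmark for teleporting or storing coherent states refers to infinitely many inputs, whereas an experiment uses finitely many. Bai and Chiribella resolved this mismatch with an entangled probe, a trusted quantum memory, and a two-mode squeezer acting on the output. Here we remove all three resources and determine how many inputs must replace them. First, $O(\log^2(1/\epsilon))$ coherent states and one thermal state reproduce the entangled test to accuracy $\epsilon$, with a classical threshold that withstands arbitrary postselection. Second, the lowest fidelity threshold of any ensemble of $N$ coherent states is $\frac12+(c+o(1))\frac{\ln N}{N}$, with $c\approx0.797$, and a weighted hexagonal lattice attains it. More generally, we find the optimal rate for every gain and number of modes. The constant is bounded on both sides by sphere-packing densities, and the two bounds coincide for 1, 4 and 12 modes.

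---

*Introduction.* A memory or teleporter is certified as quantum when it outperforms every device that measures the input and prepares a new state. For coherent states with a flat prior, the fidelity to beat is $1/2$ [1,2]. The threshold is also known for Gaussian priors, for amplification and attenuation, and for devices that succeed only with some probability [2–4].

These values do not apply to a finite list of inputs. With two coherent states, the threshold is never below 93.3% [5]. Bai and Chiribella [6] avoided the problem by measuring the Gaussian average of the fidelity with a two-mode squeezed vacuum. Their verifier must store a reference mode without noise and then couple it to the output in a squeezer. As they point out, certifying a memory in this way requires a second memory that is already trusted.

Later work replaced the joint measurement with witnesses, which bound the fidelity from below [7,8], and removed the assumption of independent runs [9]. Other approaches treat a given set of inputs by numerical optimization [10–12]. In particular, Häseler and Lütkenhaus found that three coherent states give a strong criterion based on quadrature moments [11], although it does not measure the average fidelity. Finite approximations of Gaussian ensembles are also well studied [13,14], but an absolute error bound is lost when one divides by a small success probability. To our knowledge, it has remained open how low the fidelity threshold can be with $N$ coherent states.

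In this article, we show that a finite set of classical inputs reproduces the test of Ref. [6] with rapidly vanishing error, including for probabilistic devices. We then determine the asymptotically optimal threshold over all ensembles of $N$ coherent states, with arbitrary amplitudes and probabilities. This second result is the main contribution.

*Benchmark framework.* We consider $m$ modes and the task $|\alpha\rangle\mapsto|g\alpha\rangle$, where $\alpha\in\mathbb C^m$ and $g>0$. We write
$$
s=1+g^2,\qquad \kappa=\frac g{\sqrt s},\qquad d\alpha=\frac{d^{2m}\alpha}{\pi^m},\qquad \chi_k(\alpha)=e^{k\cdot\bar\alpha-\bar k\cdot\alpha}.
$$
Volumes, convolutions and function norms refer to $d\alpha$. A ball of radius $R$ then has volume $R^{2m}/m!$, and the Fourier transform $\hat f(k)=\int f\chi_{-k}\,d\alpha$ is unitary. A lattice $L\subset\mathbb C^m$ with cell volume $|L|$ has dual $L^*=\{k:\chi_k=1\text{ on }L\}$, and $|L||L^*|=1$.

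A device is a completely positive, trace-nonincreasing map $\mathcal C$. Its performance on one input is
$$
f_{\mathcal C}(\alpha)=\langle g\alpha|\mathcal C(|\alpha\rangle\langle\alpha|)|g\alpha\rangle .
$$
This is the probability that the device delivers an output and that, after a displacement by $-g\alpha$, no photon is detected in it.

For the prior $p_\lambda(\alpha)=\lambda^me^{-\lambda|\alpha|^2}$ with $\lambda>0$, the average input is a thermal state $\sigma$. The entangled test of Ref. [6] measures
$$
F_\lambda(\mathcal C)=\frac1{p_{\rm succ}}\int p_\lambda f_{\mathcal C}\,d\alpha,\qquad p_{\rm succ}=\operatorname{Tr}\mathcal C(\sigma).\tag{1}
$$
The classical threshold for this score is $[(1+\lambda)/(s+\lambda)]^m$, for every success probability [3,4].

*A finite test of the Gaussian fidelity.* Finitely many coherent states cannot defeat arbitrary postselection. They are linearly independent, so a classical device can identify them unambiguously with nonzero probability [15].

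One further input repairs this, in the spirit of the decoy states of quantum cryptography [16]. The verifier uses $\sigma$ to measure $p_{\rm succ}$, uses lattice points to measure $f_{\mathcal C}$, and forms the score
$$
F_{L,R}(\mathcal C)=\frac{|L|}{p_{\rm succ}}\sum_{\alpha\in L,\ |\alpha|\le R}p_\lambda(\alpha)f_{\mathcal C}(\alpha).\tag{2}
$$

**Theorem 1** (Appendix A). *Let*
$$
\theta=\sum_{k\in L^*\setminus\{0\}}e^{-|k|^2/[2(s+\lambda)]},\qquad t=|L|\sum_{\alpha\in L,\ |\alpha|>R}p_\lambda(\alpha).
$$
*Every nonzero device satisfies*
$$
F_\lambda(\mathcal C)-\theta-\frac{t}{p_{\rm succ}}\ \le\ F_{L,R}(\mathcal C)\ \le\ F_\lambda(\mathcal C)+\theta .\tag{3}
$$

The upper bound does not involve $p_{\rm succ}$. A score above $[(1+\lambda)/(s+\lambda)]^m+\theta$ therefore excludes every classical device, however rarely it succeeds. The fully black box property of Ref. [6] is thus kept, up to $\theta$.

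As an example, take one mode, fixed $\lambda$ and $g$, and a square lattice of spacing $\delta$. The dual lattice has spacing $\pi/\delta$. Accuracy $\epsilon$ for all devices with $p_{\rm succ}\ge p_0$ is reached with
$$
\delta^{-2}=O\big(\log(1/\epsilon)\big),\qquad R^2=O\big(\log(1/(\epsilon p_0))\big).
$$
For fixed $p_0$ this amounts to $O(\log^2(1/\epsilon))$ states. Because the input is drawn at random in each run, the number of runs does not grow with the number of states.

Theorem 1 also holds for phase conjugation and for noisy inputs, which covers the other optical tasks of Ref. [6].

*The optimal finite test.* Now let us drop the Gaussian prior and consider deterministic devices. An ensemble $\mu=\sum_{i=1}^Np_i\delta_{\alpha_i}$ has the classical threshold
$$
F_{\rm cl}(\mu)=\sup_{\mathcal C}\sum_ip_if_{\mathcal C}(\alpha_i),
$$
where $\mathcal C$ ranges over measure-and-prepare channels. Let $F_N$ be the infimum of $F_{\rm cl}(\mu)$ over ensembles of at most $N$ states.

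The answer involves two constants of $\mathbb R^{2m}$. The first, $\Delta_{\rm lat}$, is the largest density of a lattice sphere packing. The second is the Cohn–Elkies bound [17],
$$
\Delta_{\rm LP}=\inf_h\Delta(h),\qquad \Delta(h)=\frac{h(0)}{4^m\,m!\;\hat h(0)} .\tag{4}
$$
Here $h$ is real, $h(k)\le0$ for $|k|\ge1$, $\hat h\ge0$ and $\hat h(0)>0$. Both $h$ and $\hat h$ must be continuous and $O(|k|^{-2m-\gamma})$ for some $\gamma>0$.

**Theorem 2** (Appendices B and C). *Let $j$ be the first positive zero of the Bessel function $J_{m-1}$, and set*
$$
c_m(\Delta)=\frac{j^2}{4m\,(m!^2\Delta)^{1/m}} .
$$
*For every fixed $m\ge1$ and $g>0$, as $N\to\infty$,*
$$
c_m(\Delta_{\rm LP})-o(1)\ \le\ \frac{N^{1/m}}{g^2\ln N}\,\big(s^mF_N-1\big)\ \le\ c_m(\Delta_{\rm lat})+o(1).\tag{5}
$$

Thus $F_N-s^{-m}=\Theta(N^{-1/m}\ln N)$ in all cases. The constant is exact whenever $\Delta_{\rm LP}=\Delta_{\rm lat}$. This equality holds in dimensions 8 and 24 [18,19], and a recent computer-assisted preprint establishes it in dimension 2 [20].

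| Modes | Lattice | Density | Constant $c_m$ |
|---|---|---|---|
| 1 | hexagonal | $\pi/\sqrt{12}$ | $\sqrt3\,j^2/(2\pi)$ |
| 4 | $E_8$ | $\pi^4/384$ | $j^2/[16\pi(3/2)^{1/4}]$ |
| 12 | Leech | $\pi^{12}/12!$ | $j^2/[48\pi(12!)^{1/12}]$ |

For teleportation or storage of one mode, $j=2.4048\ldots$ and
$$
F_N=\frac12+\left(\frac{\sqrt3\,j^2}{4\pi}+o(1)\right)\frac{\ln N}N .\tag{6}
$$
Asymptotically, about $0.797\,\epsilon^{-1}\ln(1/\epsilon)$ coherent states are necessary and sufficient for the threshold $1/2+\epsilon$.

Only the exactness of the one-mode constant depends on Ref. [20]. The published bound $\Delta_{\rm LP}/\pi\le0.28868$ [17] already places both constants in Eq. (5) between $1.5941$ and $1.5943$.

The law comes from two ways of cheating. A classical device can exploit the finite width $R$ of the ensemble, gaining an amount of order $R^{-2}$. It can also exploit discreteness: a ripple of wave vector $k$ in the ensemble yields a gain of order $e^{-|k|^2/s}$.

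The verifier should therefore spread the states as widely as possible while suppressing all ripples with $|k|^2$ below $s\ln R^2$. A lattice does this when its dual is a dense packing. The best probabilities follow the squared ground state of the Laplacian in a ball, which for one mode is $J_0(j|\alpha|/R)^2$, smoothed at the edge.

*Conclusions.* The Gaussian average fidelity can be tested with finitely many classical inputs, without a reference mode or squeezing, and with protection against arbitrary postselection. The price, relative to Ref. [6], is several preparations and the explicit error in Eq. (3). We have also found how fast finite ensembles can approach the ideal benchmark. That result is asymptotic and does not identify the best ensemble for a given small $N$. The exact constant for other numbers of modes remains open.

## Appendix A: Proof of Theorem 1

We use Poisson summation and a contour shift, as in the usual analysis of the trapezoidal rule [21]. The aim is an error proportional to $p_{\rm succ}$.

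Put $\nu=\sqrt{1+\lambda}$ and $S=\nu^2+g^2=s+\lambda$. The Fock expansion of $\sigma$ gives
$$
\nu^m\sigma^{1/2}|\nu\alpha\rangle=\sqrt{p_\lambda(\alpha)}\,|\alpha\rangle .
$$
For a Kraus operator $M$ of $\mathcal C$, set $X=M\sigma^{1/2}$ and
$$
W(\alpha)=p_\lambda(\alpha)|\langle g\alpha|M|\alpha\rangle|^2=\nu^{2m}|\langle g\alpha|X|\nu\alpha\rangle|^2 .
$$
Summing over Kraus operators gives $\sum W=p_\lambda f_{\mathcal C}$ and $\sum\|X\|_2^2=p_{\rm succ}$.

The function $e^{(|\alpha|^2+|\beta|^2)/2}\langle\beta|X|\alpha\rangle$ is entire in $(\bar\beta,\alpha)$. Hence $W$ extends to an entire function of $\alpha$ and $\bar\alpha$, regarded as independent variables. For $z=\alpha+\xi$ and $z'=\alpha-\xi$,
$$
|W(z,\bar z')|=e^{2S|\xi|^2}\nu^{2m}\,|\langle gz'|X|\nu z\rangle|\,|\langle gz|X|\nu z'\rangle| .\tag{A-1}
$$
This is at most $e^{2S|\xi|^2}\sqrt{p_\lambda(z)p_\lambda(z')}$, so we may shift the contour in $\int W\chi_k\,d\alpha$. The shift multiplies $\chi_k$ by $e^{-2\operatorname{Re}k\cdot\bar\xi}$.

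Bound the two matrix elements in Eq. (A-1) by $\|X|\nu z\rangle\|$ and $\|X|\nu z'\rangle\|$. Cauchy–Schwarz and the identity $\nu^{2m}\int\|X|\nu z\rangle\|^2dz=\|X\|_2^2$ then give, for $\xi=k/(2S)$,
$$
\Big|\int W\chi_k\,d\alpha\Big|\le e^{-|k|^2/(2S)}\,\|X\|_2^2 .
$$
Both $W$ and $\hat W$ have Gaussian decay, so $|L|\sum_LW=\sum_{k\in L^*}\int W\chi_k$. After summing over Kraus operators,
$$
\Big||L|\sum_{\alpha\in L}p_\lambda(\alpha) f_{\mathcal C}(\alpha)-\int p_\lambda f_{\mathcal C}\,d\alpha\Big|\le\theta\,p_{\rm succ}.
$$
The terms with $|\alpha|>R$ contribute between $0$ and $t$. This proves Eq. (3). ∎

The same computation applies to the target $|g\bar\alpha\rangle$. For noisy inputs $\mathcal N(|\alpha\rangle\langle\alpha|)$, apply the theorem to $\mathcal C\circ\mathcal N$.

The known classical bound can also be read off here for any $m$. A measure-and-prepare operation is a sum or integral of terms with $X$ of rank one. For each term, $\int W\le(\nu^2/S)^m\|X\|_2^2$. Indeed, a beamsplitter maps $|\nu\alpha,g\alpha\rangle$ to $|\sqrt S\alpha,0\rangle$, so $S^m\int|\nu\alpha,g\alpha\rangle\langle\nu\alpha,g\alpha|\,d\alpha$ is a projector.

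## Appendix B: Proof of the lower bound in Theorem 2

In this appendix, $\lesssim$ hides constants that depend only on $m$ and $g$. Let $G_t(\alpha)=t^{-m}e^{-|\alpha|^2/t}$, so that $\hat G_t(k)=e^{-t|k|^2}$. For a finite ensemble $\mu$, define
$$
\varepsilon=s^mF_{\rm cl}(\mu)-1,\qquad q=\mu*G_{1/s}.
$$
The two ways of cheating give two lemmas.

**Lemma 1.** *There is a function $v\in H^1$ with $v\ge\sqrt q$, $\|v^2-q\|_1\le\varepsilon$ and $\kappa^2\|\nabla v\|_2^2\le\varepsilon$.*

**Lemma 2.** *Suppose $\varepsilon\le1$, $r\ge2$ and $|k|^2\le sr$. Then $Z_k=\mu*(G_r\chi_k)$ satisfies*
$$
\|Z_k-e^{-r|k|^2}q\|_1\lesssim\sqrt{r\varepsilon}\;e^{|k|^2/s},\tag{B-1}
$$
$$
\|Z_k\|_1\lesssim\varepsilon\,e^{|k|^2/s}+e^{-\kappa^2|k|^2/2}.\tag{B-2}
$$

We first deduce the lower bound. The counting step is a localized form of the linear programming bound for cubature formulas [22]. See Ref. [23] for a related extremal problem on point configurations.

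**Proof of the lower bound.** Fix $0<\eta<1/2$ and a function $h$ as in Eq. (4). Put
$$
r=\frac{\ln N}m,\qquad K^2=(1-\eta)sr .
$$
It suffices to consider ensembles with $\varepsilon=O(re^{-r})$, since otherwise the bound already holds.

Use Eq. (B-1) for $|k|^2\le sr/4$ and Eq. (B-2) for $sr/4<|k|^2\le K^2$. For some $\gamma>0$ we obtain
$$
\sup_{|k|\le K}\|Z_k-e^{-r|k|^2}q\|_1=O(e^{-\gamma r}).\tag{B-3}
$$
Let $M=Z_0$ and $M'=\mu*G_{r/2}$, and collect the errors in the function
$$
E=|v^2-M|+|M'-M|+2(2r)^m\int_{|k|\le K}\big|Z_k-e^{-r|k|^2}M\big|\,dk .
$$
Lemma 1, Eq. (B-3), and Eq. (B-1) applied with $r/2$ and $k=0$ show that $\|E\|_1\to0$.

*Counting states.* Fix $y\in\mathbb C^m$ and put $w_i=p_iG_r(y-\alpha_i)$, so that $Z_k(y)=\sum_iw_i\chi_k(y-\alpha_i)$. Since $\hat h\ge0$, we have $h\le h(0)$ and
$$
K^{2m}\hat h(0)\sum_iw_i^2\le\int h(k/K)|Z_k(y)|^2dk\le h(0)\int_{|k|\le K}|Z_k(y)|^2dk .
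$$
Also $|Z_k|\le M$, which gives
$$
|Z_k|^2\le M^2e^{-2r|k|^2}+2M\big|Z_k-e^{-r|k|^2}M\big|.
$$
Combining these inequalities,
$$
(2r)^m\sum_iw_i^2\le b\,M(M+E),\qquad b=\frac{4^mm!\,\Delta(h)}{K^{2m}} .
$$
Let $n(y)=\sum_iG_{r/2}(y-\alpha_i)$, whose integral is at most $N$. Since $G_{r/2}=(2r)^mG_r^2$, Cauchy–Schwarz yields
$$
M'^2\le n\,(2r)^m\sum_iw_i^2\le n\,b\,M(M+E).
$$
On the set $\Gamma=\{E\le\eta M\}$ this forces $n\ge(1-\eta)^2/[(1+\eta)b]$. The volume of $\Gamma$ is therefore at most
$$
V=\frac{1+\eta}{(1-\eta)^2}\,bN .
$$

*Confinement.* Outside $\Gamma$ we have $v^2\le M+E\le(1+1/\eta)E$. Hence $\delta=\int_{\Gamma^c}v^2$ tends to zero.

Set $\ell^2=\sqrt\delta/V$. The set $\{v>\ell\}$ has volume at most $V+\delta/\ell^2=(1+\sqrt\delta)V$. Moreover $\|\min(v,\ell)\|_2^2\le\sqrt\delta+\delta$, so $\|(v-\ell)_+\|_2\ge1-o(1)$.

The Faber–Krahn inequality states that a function $w\in H^1$ vanishing outside a set of volume $V'$ satisfies $\|\nabla w\|_2^2\ge j^2(m!V')^{-1/m}\|w\|_2^2$. Applying it to $(v-\ell)_+$ and using Lemma 1, we get
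$$
\varepsilon\ge(1-o(1))\,\kappa^2j^2(m!V)^{-1/m}=\big(1-O(\eta)-o(1)\big)\,c_m(\Delta(h))\,\frac{g^2\ln N}{N^{1/m}} .
$$
All estimates are uniform over the ensembles considered. Letting $\eta\to0$ and optimizing over $h$ completes the proof. ∎

### Proof of Lemma 1

Perform heterodyne detection. On outcome $\beta$, prepare $|g(\beta+y/\kappa^2)\rangle$, where $y=y(\beta)$. The identity
$$
|\beta-\alpha|^2+g^2|\beta+y/\kappa^2-\alpha|^2=s|\beta+y-\alpha|^2+|y|^2/\kappa^2
$$
shows that the fidelity is $s^{-m}\int e^{-|y|^2/\kappa^2}q(\beta+y)\,d\beta$. Define
$$
q_t(\beta)=\max_ze^{-|z-\beta|^2/t}q(z).
$$
An optimal measurable choice of $y$ gives $\int q_{\kappa^2}\le1+\varepsilon$. Also $q\le q_t\le q_{\kappa^2}$ for $0<t\le\kappa^2$.

We now use the Hamilton–Jacobi equation, as in Ref. [24]. The maximizers $z$ are locally bounded, so $\ln q_t(\beta)$ is locally Lipschitz for $t>0$. Wherever it is differentiable,
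$$
\partial_t\ln q_t=\frac{|z-\beta|^2}{t^2},\qquad \nabla\ln q_t=\frac{2(z-\beta)}t .
$$
Thus $\partial_tq_t=|\nabla\sqrt{q_t}|^2$ almost everywhere, and
$$
\int_0^{\kappa^2}\|\nabla\sqrt{q_t}\|_2^2\,dt\le\int(q_{\kappa^2}-q)\le\varepsilon .
$$
Take $v=\sqrt{q_t}$ for a value of $t$ at which the integrand is at most $\varepsilon/\kappa^2$. ∎

### Proof of Lemma 2

Taking Fourier transforms verifies the identity
$$
G_t*(G_r\chi_k)=e^{-|k|^2tr/(t+r)}\,G_{t+r}\,\chi_{kr/(t+r)} .\tag{B-4}
$$
Set $r'=r-1/s$ and $k'=kr/r'$, so that $|k'|^2=|k|^2+O(1)$. Then
$$
Z_k=a_k\;q*(G_{r'}\chi_{k'}),\qquad a_k=e^{|k|^2r/(sr')}\lesssim e^{|k|^2/s},\tag{B-5}
$$
and $a_k\int G_{r'}\chi_{k'}=e^{-r|k|^2}$.

Lemma 1 implies
$$
\|q(\cdot-z)-q\|_1\le2\varepsilon+2|z|\,\|v\|_2\|\nabla v\|_2\lesssim\sqrt\varepsilon\,(1+|z|).
$$
Integrating against $a_kG_{r'}(z)$ proves Eq. (B-1).

For Eq. (B-2), we use duality:
$$
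\|q*(G_{r'}\chi_{k'})\|_1=\sup_{|\vartheta|\le1}\int q\phi,\qquad \phi=\operatorname{Re}\big[\vartheta*(G_{r'}\chi_{-k'})\big].\tag{B-6}
$$
Each such $\phi$ satisfies $|\phi|\le1$ and defines a classical strategy. Put
$$
T=\int\phi(\beta)|\beta\rangle\langle\beta|\,d\beta,\qquad Q=I-T/2 .
$$
The positive operators $(1+\phi(\beta))\,Q|\beta\rangle\langle\beta|Q$ integrate to $I-\frac34T^2+\frac14T^3\le I$. Complete them to a measurement, and prepare $|g\beta\rangle$ on outcome $\beta$.

We have
$$
|\langle\alpha|Q|\beta\rangle|^2\ge|\langle\alpha|\beta\rangle|^2-\operatorname{Re}\langle\alpha|T|\beta\rangle\langle\beta|\alpha\rangle
$$
and $\int e^{-g^2|\alpha-\beta|^2}|\beta\rangle\langle\beta|\alpha\rangle\,d\beta=s^{-m}|\alpha\rangle$. The fidelity of this strategy therefore gives
$$
\varepsilon\ge\int q\phi-\sup_\alpha\Big(|\langle\alpha|T|\alpha\rangle|+s^m\|T\|\,\|\Psi_\alpha\|\Big),\tag{B-7}
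$$
where
$$
\Psi_\alpha=\int\phi(\beta)e^{-g^2|\alpha-\beta|^2}|\beta\rangle\langle\beta|\alpha\rangle\,d\beta .
$$

It remains to bound the supremum. The entire extension of $\phi*G_t$ is
$$
\phi_t(z,\bar w)=t^{-m}\int\phi(\beta)\,e^{-(z-\beta)\cdot(\bar w-\bar\beta)/t}\,d\beta .
$$
For $t\le1$ we have $tr'/(t+r')\ge t-1/r'$, and $|k'|^2/r'$ is bounded. Analytic continuation of Eq. (B-4) thus gives
$$
|\phi_t(z,\bar w)|\lesssim\exp\Big(-t|k'|^2+|k'||z-w|+\frac{|z-w|^2}{4r'}\Big).\tag{B-8}
$$

Now $\langle w|T|z\rangle=\langle w|z\rangle\,\phi_1(z,\bar w)$. Eq. (B-8) and the Schur test $\|T\|\le\sup_z\int|\langle w|T|z\rangle|\,dw$ yield
$$
|\langle\alpha|T|\alpha\rangle|\lesssim e^{-|k|^2},\qquad \|T\|\lesssim(1+|k|)^{2m}e^{-|k|^2/2}.
$$
Likewise $\langle w|\Psi_0\rangle=s^{-m}e^{-|w|^2/2}\phi_{1/s}(0,\bar w/s)$. Integrating its squared modulus gives
$$
\|\Psi_0\|\lesssim(1+|k|)^m\,e^{-|k|^2/s+|k|^2/(2s^2)} .
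$$
The same bound holds for every $\Psi_\alpha$, because the class of functions $\phi$ is translation invariant.

Since $1-s^{-2}>1-s^{-1}=\kappa^2$, the supremum in Eq. (B-7) is $\lesssim e^{-|k|^2/s-\kappa^2|k|^2/2}$. Eqs. (B-5)–(B-7) now give Eq. (B-2). ∎

## Appendix C: Proof of the upper bound in Theorem 2

*The ensemble.* Fix $0<\eta<1/2$. The lowest Dirichlet eigenvalue of the unit ball is $j^2$. We can therefore choose a real smooth function $U$, compactly supported in that ball, with $\|U\|_2=1$ and $\|\nabla U\|_2^2\le j^2+\eta$. For large $R$, set
$$
u(\alpha)=R^{-m}U(\alpha/R),\qquad p=u^2,\qquad K^2=2s(1+2\eta)\ln R .
$$
Let $L^*$ be a fixed densest lattice, scaled to have minimum distance $K$. Our ensemble $\mu_R$ gives each $\alpha\in L$ the weight $|L|p(\alpha)$. By Poisson summation, the weights sum to $1+O(R^{-n})$ for every $n$, so normalizing them has a negligible effect.

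Since $|L^*|=(K/2)^{2m}/(m!\,\Delta_{\rm lat})$, the number of states is at most
$$
(1+o(1))\,\frac{(RK/2)^{2m}}{m!^2\,\Delta_{\rm lat}} .\tag{C-1}
$$

*Classical strategies.* The inputs and targets span finite-dimensional spaces. It therefore suffices to consider discrete rank-one measurements, $\sum_i|\varphi_i\rangle\langle\varphi_i|=I$, followed by the preparation of unit vectors $\psi_i$. The Jamiołkowski operator of such a strategy is
$$
C=\sum_i|\varphi_i\rangle\langle\varphi_i|\otimes|\psi_i\rangle\langle\psi_i|\le I .
$$
Its score is $\operatorname{Tr}[C\Omega_L]$, where the performance operators [6] are
$$
\Omega_L=|L|\sum_{\alpha\in L}p(\alpha)|\alpha,g\alpha\rangle\langle\alpha,g\alpha|,\qquad \Omega_f=\int f(\alpha)|\alpha,g\alpha\rangle\langle\alpha,g\alpha|\,d\alpha .
$$
Write $\langle X,Y\rangle_C=\operatorname{Tr}[CX^\dagger Y]$. Since $C\le I$, we have $\|X\|_C\le\|X\|_2$ and $|\operatorname{Tr}CX|\le\|X\|_1$.

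Let $a$ and $b$ be the input and output modes, and define
$$
c=\frac{a+gb}{\sqrt s},\qquad d=\frac{ga-b}{\sqrt s}.
$$
Then $|\alpha,g\alpha\rangle=|\sqrt s\alpha\rangle_c|0\rangle_d$. Let $\Pi$ be the projector on the vacuum of $d$. With $D_a(k)=e^{k\cdot a^\dagger-\bar k\cdot a}$, introduce the Weyl operators
$$
A_f=\int\hat f(k)D_a(k)\,dk,\qquad B_f=\int\hat f(k)D_c(k/\sqrt s)\,dk .
$$
Antinormal ordering and the completeness of the measurement give, respectively,
$$
s^m\Omega_f=B_{f*G_{1/(2s)}}\Pi,\qquad \langle A_f,A_{f'}\rangle_C=\int\bar ff'\,d\alpha .\tag{C-2}
$$
In particular $\|A_u\|_C=1$. We associate with the strategy the number
$$
x=\|(I-\Pi)A_u\|_C\le1 .
$$

The next two lemmas control the smooth ensemble and its discretization. All estimates are uniform in $C$ as $R\to\infty$, with $m,g,\eta,U$ fixed.

**Lemma 3.** *For every strategy there is a number $y=O(1/R)$ such that*
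$$
s^m\operatorname{Tr}[C\Omega_p]\le1+\kappa^2\|\nabla u\|_2^2-\tfrac12(x-y)^2+o(R^{-2}).
$$

**Lemma 4.** *Every strategy satisfies $|\operatorname{Tr}[C(\Omega_L-\Omega_p)]|\le o(1/R)\,(x+1/R)$.*

**Proof of the upper bound.** Since $x\le|x-y|+O(1/R)$, the error in Lemma 4, multiplied by $s^m$, is at most $\frac12(x-y)^2+o(R^{-2})$. Adding the two lemmas gives
$$
s^mF_{\rm cl}(\mu_R)\le1+\frac{\kappa^2(j^2+\eta+o(1))}{R^2}.
$$
Given $N$, choose $R$ so that $(RK/2)^{2m}=(1-\eta)\,m!^2\Delta_{\rm lat}N$. By Eq. (C-1), the ensemble has at most $N$ states when $N$ is large. Moreover $K^2\sim(1+2\eta)(s/m)\ln N$. Substituting and letting $\eta\to0$ gives the upper bound in Eq. (5). ∎

The proofs of the lemmas use two standard facts of Weyl calculus [25,26]. Write $F_R(\alpha)=F(\alpha/R)$. Uniformly for $F$ and $H$ in bounded subsets of Schwartz space:

* **(W1)** On the modes $c$, the operator, Hilbert–Schmidt and trace norms of $B_{F_R}$ are $O(1)$, $O(R^m)$ and $O(R^{2m})$.
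* **(W2)** $B_{F_R}B_{H_R}=B_{(FH)_R}+R^{-2}B_{E_R}$, where $E$ stays bounded in Schwartz space. If $F=H$, the Poisson bracket vanishes and $R^{-2}$ can be replaced by $R^{-4}$.

### Proof of Lemma 3

Write $\partial_i=\partial/\partial\alpha_i$ and $\Box=\sum_i\partial_i\bar\partial_i$. Set
$$
J=\sum_i\|\bar\partial_iu\|_2^2=-\int u\,\Box u=\tfrac14\|\nabla u\|_2^2=O(R^{-2}).
$$

*Expansions.* We have $D_a(k)=D_c(k/\sqrt s)D_d(\kappa k)$. Let $P$ be one of the finite-rank operators $\Pi$, $\Pi d_i$, $\Pi d_id_l$ on the modes $d$. The Taylor remainder of order $n$ of $PD_d(\kappa k)$ has Hilbert–Schmidt norm $O(|k|^n)$. By Plancherel's theorem, the following expansions hold in Hilbert–Schmidt norm:
$$
\Pi A_u=B_u\Pi+\kappa\sum_iB_{\partial_iu}\Pi d_i+\frac{\kappa^2}2\sum_{i,l}B_{\partial_i\partial_lu}\Pi d_id_l+\frac{\kappa^2}2B_{\Box u}\Pi+O(R^{-3}),\tag{C-3}
$$
$$
\Pi d_iA_u=B_u\Pi d_i+Y_i+\kappa\sum_lB_{\partial_lu}\Pi d_id_l+O(R^{-2}),\qquad Y_i=\kappa B_{\bar\partial_iu}\Pi .\tag{C-4}
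$$
Similarly, $PA_f=B_fP+O(R^{-n-1})$ whenever $f$ is a derivative of $u$ of order $n$. Together with Eq. (C-2) and the definition of $x$, this gives
$$
\|B_u\Pi d_i\|_C+\|B_u\Pi d_id_l\|_C=O(x+1/R),\tag{C-5}
$$
$$
\|B_f\Pi\|_C\le\|f\|_2+O(R^{-n-1}),\qquad \langle B_u\Pi,B_f\Pi\rangle_C=\int uf+O\big(R^{-n}(x+1/R)\big).\tag{C-6}
$$

Define $y\ge0$ by $y^2=\sum_i\|Y_i\|_C^2$. By Eq. (C-6), $y^2\le\kappa^2J+O(R^{-3})$.

Below, $\mathcal E$ denotes any error that is $O(R^{-2})$ for all strategies and $o(R^{-2})$ uniformly over strategies with $x\le R^{-1/2}$. We claim that
$$
\langle Y_i,B_{\partial_lu}\Pi d_id_l\rangle_C=\mathcal E .\tag{C-7}
$$
The bound $O(R^{-2})$ follows from (W1). For the finer bound, note that $\nabla U=0$ almost everywhere on $\{U=0\}$. For every $\delta>0$ there is thus a function $H\in C_c^\infty$ with $\|\partial_lU-HU\|_2\le\delta$. Plancherel's theorem, (W1), (W2) and Eq. (C-5) give
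$$
R\,\|B_{\partial_lu}\Pi d_id_l\|_C\le O(\delta)+O_H(x+1/R),
$$
where the first constant is independent of $H$. Since $\delta$ is arbitrary, Eq. (C-7) follows.

*The leading term.* Start from
$$
1-x^2=\|\Pi A_u\|_C^2\ge\|B_u\Pi\|_C^2+2\operatorname{Re}\langle B_u\Pi,\Pi A_u-B_u\Pi\rangle_C ,
$$
and insert Eq. (C-3). By (W1) and (W2), exchanging the two $B$ factors in any of the resulting terms costs $O(R^{-3})$.

After this exchange, the terms containing $d_id_l$ are $\mathcal E$, by Eq. (C-5). The term containing $\Box u$ equals $-\kappa^2J+\mathcal E$, by Eq. (C-6). Therefore
$$
1-x^2\ge\|B_u\Pi\|_C^2+2\operatorname{Re}\sum_i\langle Y_i,B_u\Pi d_i\rangle_C-\kappa^2J+\mathcal E .
$$
The operator $\sum_id_i^\dagger\Pi d_i$ projects on the one-photon subspace of $d$, so $\sum_i\|\Pi d_iA_u\|_C^2\le x^2$. Eqs. (C-4) and (C-7) then give
$$
\operatorname{Re}\sum_i\langle Y_i,B_u\Pi d_i\rangle_C\ge-xy-y^2+\mathcal E .
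$$
Combining the last two inequalities,
$$
\|B_u\Pi\|_C^2\le1-(x-y)^2+3y^2+\kappa^2J+\mathcal E\le1+4\kappa^2J-(x-y)^2+\mathcal E .\tag{C-8}
$$

*The ordering correction.* Expanding $p*G_{1/(2s)}$ in Eq. (C-2), and using (W1) and (W2), we find
$$
s^m\operatorname{Tr}[C\Omega_p]=\|B_u\Pi\|_C^2+\frac1{2s}\operatorname{Tr}[CB_{\Box p}\Pi]+O(R^{-4}).
$$
Since $\Box p=2u\Box u+2\sum_i|\bar\partial_iu|^2$, Eq. (C-6) gives
$$
\operatorname{Tr}[CB_{\Box p}\Pi]=2\operatorname{Re}\langle B_u\Pi,B_{\Box u}\Pi\rangle_C+2\sum_i\|B_{\bar\partial_iu}\Pi\|_C^2+O(R^{-4})\le-2J+2J+\mathcal E .
$$
Hence $s^m\operatorname{Tr}[C\Omega_p]$ is also bounded by the right-hand side of Eq. (C-8).

If $x\le R^{-1/2}$, the error is $o(R^{-2})$. Otherwise $\frac12(x-y)^2\ge1/(4R)$ for large $R$, and this absorbs the error. ∎

### Proof of Lemma 4

Here we use the product form of the terms of $C$. The first step is a quantitative version of the Darmois–Skitovich argument that characterizes Gaussians by independence. Ref. [27] gives a different quantum stability result of this type.

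*Product vectors.* Let $\Phi=\varphi\otimes\psi$ be a unit vector, and put
$$
x_\Phi=\|(I-\Pi)\Phi\|,\qquad \omega(k)=\langle\Phi|D_c(k)\Pi|\Phi\rangle .
$$
We claim that, uniformly in $k$ and $\Phi$,
$$
|\omega(k)|\le e^{-(1-\eta)|k|^2/2}+O(x_\Phi).\tag{C-9}
$$

Replacing $\Phi$ by $\Pi\Phi$ on both sides of a matrix element shows that
$$
\big|\langle\Phi|D_c(k)D_d(l)|\Phi\rangle-e^{-|l|^2/2}\omega(k)\big|\le2x_\Phi .
$$
The expectation of $D_c(k)=D_a(k/\sqrt s)D_b(gk/\sqrt s)$ factorizes in $\Phi$. With $\tau=1/s$, the two factors are
$$
D_a(k/\sqrt s)=D_c(\tau k)D_d(gk/s),\qquad D_b(gk/\sqrt s)=D_c((1-\tau)k)D_d(-gk/s).
$$
Since $g^2/s^2=\tau(1-\tau)$, it follows that
$$
|\omega(k)|\le e^{-\tau(1-\tau)|k|^2}\,|\omega(\tau k)|\,|\omega((1-\tau)k)|+6x_\Phi .
$$
Starting from $|\omega|\le1$, induction gives $|\omega(k)|\le e^{-\gamma_n|k|^2/2}+C_nx_\Phi$, where
$$
1-\gamma_n=[\tau^2+(1-\tau)^2]^n,\qquad C_0=0,\qquad C_{n+1}=2C_n+6 .
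$$
Choosing $n$ with $\gamma_n\ge1-\eta$ proves Eq. (C-9).

Apply this to the normalizations of the product vectors $A_u\varphi_i\otimes\psi_i$, whose squared norms sum to one. Cauchy–Schwarz gives
$$
\big|\langle A_u,D_c(k/\sqrt s)\Pi A_u\rangle_C\big|\le e^{-(1-\eta)|k|^2/(2s)}+O(x).\tag{C-10}
$$

*Poisson summation.* Let $\zeta$ be a smooth cutoff, supported in $|l|\le1$ and equal to one near zero. Define $p^0$ by $\widehat{p^0}=\zeta\hat p$.

Since $\hat p(l)=\widehat{U^2}(Rl)$, every Schwartz seminorm of $p-p^0$ is $O(R^{-n})$ for all $n$. The function $\langle\alpha,g\alpha|C|\alpha,g\alpha\rangle$ has bounded derivatives of every order, so Poisson summation applies:
$$
\operatorname{Tr}[C(\Omega_L-\Omega_p)]=\sum_{k\in L^*\setminus\{0\}}\operatorname{Tr}[C\Omega_{p^0\chi_k}]+O(R^{-3}).\tag{C-11}
$$

Put $V_k=D_c(k/(2\sqrt s))$. Eq. (C-2) and the identity $D(k+l)=D(k/2)D(l)D(k/2)$ give
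$$
s^m\Omega_{p^0\chi_k}=e^{-|k|^2/(2s)}\,V_kB_{p^k}V_k\,\Pi,\qquad \widehat{p^k}(l)=\hat p(l)\,\zeta(l)\,e^{-\operatorname{Re}(k\cdot\bar l)/s-|l|^2/(2s)} .
$$
The factor multiplying $\hat p$ equals one at $l=0$, and each of its derivatives is $O(e^{2|k|})$. By (W1) and (W2),
$$
\|B_{p^k}-B_u^2\|_1=O(e^{2|k|}/R).
$$
Conjugation by $V_k$ translates a symbol by $k/(2s)$, so $\|[V_k,B_u]\|_2=O(|k|/R)$. We may therefore replace $V_kB_{p^k}V_k$ by $B_uV_k^2B_u$, with trace-norm error $O(e^{2|k|}/R)$.

Using $B_u\Pi=\Pi A_u+O(1/R)$ and Eq. (C-10), we obtain
$$
s^m\big|\operatorname{Tr}[C\Omega_{p^0\chi_k}]\big|\le e^{-|k|^2/(2s)}\Big[e^{-(1-\eta)|k|^2/(2s)}+O\big(x+e^{2|k|}/R\big)\Big].
$$
The lattice $L^*$ is a dilation of a fixed lattice and has minimum distance $K$. The sum in Eq. (C-11) is consequently $O\big(\delta_K(\delta_K+x+1/R)\big)$, where
$$
\delta_K=e^{-(1-\eta)K^2/(2s)}=R^{-(1-\eta)(1+2\eta)}=o(1/R).
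$$
This proves Lemma 4 and completes the proof of Theorem 2. ∎
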